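# Real Kolmogorov complexity without quantifier elimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ziegler and Koolen determined the Kolmogorov complexity of a real vector, in the Blum–Shub–Smale model, in terms of its transcendence degree. Their lower bound rests on the Tarski–Seidenberg theorem. We give a short proof of the full theorem that uses no semialgebraic geometry. The idea is that a halting computation cannot detect a small rational shift of a transcendental coordinate, provided the other coordinates move with it. The method also gives one-paragraph proofs that the complexity is incomputable and that its decision version cannot decide the real halting problem.

## 1. The theorem, previous work, and what is new

A *machine* is a BSS machine over ℝ [2]. It has a finite control and finitely many real constants. It can copy, add, subtract, multiply and divide reals, and branch on their signs. It *semi-decides* the set of inputs on which it halts with an output. We write |x| for the length of a real tuple x.

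Fix a real tuple z and put F = ℚ(z). Ziegler and Koolen [6, §2] use a universal machine U_z with constants z. Its programs are real tuples, with all discrete information packed into the first coordinate. We need only two properties, both part of its definition.

* **(P1)** With a fixed program p, U_z acts as a machine with constants z, p. The empty program outputs nothing and halts only on the empty input.
* **(P2)** Every machine with constants z, c₁, …, c_k has a program of length max{1, k}.

Property (P2) extends to every machine whose constants lie in the field F(c₁, …, c_k), since each such constant can be produced by a fixed sequence of arithmetic operations.

Let K_out(x), K_dec(x) and K_semi(x) be the least lengths of programs that, respectively, output x on the empty input, decide {x}, and semi-decide {x}.

**Theorem 1** (Ziegler–Koolen [6, §2.1]). *Let x be a nonempty real tuple, and let d be the transcendence degree of F(x) over F. Then:*

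* *(a) K_semi(x) = K_dec(x) = max{1, d};*
* *(b) max{1, d} ≤ K_out(x) ≤ d + 1;*
* *(c) if F(x) is purely transcendental over F, then K_out(x) = max{1, d}.*

In [6], part (c) is printed with d in place of max{1, d}. The two agree unless d = 0, where (b) forces the value 1.

### Previous work

Montaña and Pardo [5] introduced real Kolmogorov complexity. For a constant-free universal machine they proved d ≤ K_out(x) ≤ d + O(1). Theorem 1 sharpens and extends this, and the only proof of it that I know is the one in [6].

Its one difficult step is to show that a semi-decidable singleton is algebraic over the machine's constants. In [6], the halting set is first written as a countable union of semialgebraic sets. The singleton is then projected to each axis by the Tarski–Seidenberg theorem, in the form that preserves the field of coefficients.

There is also a standard elementary observation: a halting computation follows the same path on a whole neighbourhood of an algebraically *independent* input. See Calvert, Kramer and Miller [3, §2]. This does not suffice here. It shows that the coordinates of the singleton satisfy some algebraic relation, whereas we need each of them to be algebraic.

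### What is new

We prove the difficult step directly (Lemma 3), with no decomposition of the halting set and no projection theorem. Besides basic facts about minimal polynomials and transcendence bases, the whole proof uses only:

* the intermediate value theorem;
* the primitive element theorem: a finite extension of fields of characteristic zero is generated by one element.

The proof in [6] already needs the primitive element theorem for (b). So quantifier elimination is removed, and nothing beyond one-variable calculus is added.

The device of moving a transcendental and following a real root is classical in real algebra, going back to Artin's specialization arguments [1]. The contribution here is to apply it directly to a computation, using a *rational* shift. Such a shift is an automorphism of the rational function field, so it preserves all algebraic relations automatically. The easy upper bounds are those of [6], and are included to make the proof complete.

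Section 2 is the entire proof of Theorem 1. Section 3 reproves the other two theorems of [6] and answers one of its questions.

## 2. Proof of Theorem 1

**Lemma 2 (replay).** *Let M be a machine with constants in a field E ⊆ ℝ, and suppose M(x) = y. Let S ⊆ E(x) be the finite set of numbers occurring in this run, including the input. Let σ: E[S] → ℝ be a ring homomorphism that fixes E and preserves the sign of every nonzero element of S. Then M(σx) = σy.*

*Proof.* Apply σ to every cell at every step of the run. Constants and integers are fixed. Sums, differences and products are preserved. A division w = u/v means that v ≠ 0 and u = vw, and both conditions are preserved. Every sign test has the same outcome. The result is therefore the run of M on σx. ∎

**Lemma 3 (shift).** *If a machine M with constants in a field E ⊆ ℝ semi-decides {x}, then every coordinate of x is algebraic over E.*

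*Proof.* Suppose a coordinate t is transcendental over E. Extend t to a transcendence basis of E(x) over E, and adjoin the other basis elements to E. Now t is still transcendental over E, and E(x) is finite over E(t). Hence E(x) = E(t)[a] for some real a. Write the minimal polynomial of a over E(t) as m(t, Y), with m ∈ E(T)[Y].

Let q tend to 0 through the rationals. In characteristic zero a is a simple root, so m(t, Y) changes sign at a. Thus, for each small ε > 0, the values m(t+q, a−ε) and m(t+q, a+ε) eventually have opposite signs. By the intermediate value theorem, m(t+q, Y) eventually has real roots, and a root a_q nearest to a satisfies a_q → a.

Since t+q is also transcendental over E, we may define

$$\sigma_q\colon E(x)\to\mathbb R,\qquad g(t,a)\longmapsto g(t+q,\,a_q)\qquad\bigl(g\in E(T)[Y]\bigr).$$

This is a well-defined homomorphism fixing E: if g(t, a) = 0, then m divides g, so g(t+q, a_q) = 0.

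By continuity, σ_q(u) → u for each u ∈ E(x). So for small q ≠ 0, the map σ_q preserves the signs of the finitely many numbers in the run of M on x. By Lemma 2, M also accepts σ_q(x). But σ_q(x) ≠ x, because σ_q(t) = t+q. This is a contradiction. ∎

*Proof of Theorem 1.*

**Lower bounds.** Let p be a program that outputs x, decides {x}, or semi-decides {x}. By (P1), |p| ≥ 1. In each case some machine with constants z, p semi-decides {x}: in the first case it compares its input with the output of p, and in the first two cases it loops instead of rejecting. By Lemma 3, the coordinates of x are algebraic over F(p). Therefore

$$d\le \operatorname{trdeg}_F F(p)\le |p|.$$

So all three complexities are at least max{1, d}.

**Upper bound in (a).** Let t₁, …, t_d be a transcendence basis of F(x) over F. Each x_i is the only root of its minimal polynomial m_i over F(t₁, …, t_d) in some interval J_i with rational endpoints. So an input y equals x exactly when |y| = |x| and, for every i, we have m_i(y_i) = 0 and y_i ∈ J_i. This test has constants in F(t₁, …, t_d). By (P2), programs of length max{1, d} decide and semi-decide {x}.

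**Upper bounds in (b) and (c).** If F(x) = F(c₁, …, c_k), apply (P2) to the machine that simply prints x. This gives K_out(x) ≤ max{1, k}. We can always take k = d+1, using a transcendence basis and a primitive element. In the purely transcendental case we can take k = d. ∎

## 3. The other two theorems of Ziegler and Koolen

### Incomputability

In [6, §3], K_out and K_dec are shown to be incomputable on ℝ² by reduction from transcendence testing. For K_out, that reduction uses Lüroth's theorem. We avoid the reduction by combining the lower bound with the neighbourhood argument of [3, §2]. The result is also more general.

**Theorem 4.** *Let U be any machine, and let K be one of the three complexities, defined with U in place of U_z. If K(y) < n for all y ∈ ℚⁿ, then no machine computes K on ℝⁿ. In particular, for U_z all three complexities are incomputable on ℝ².*

*Proof.* Suppose M computes K on ℝⁿ. Let E be the countable field generated by the constants of M and U. Choose x ∈ ℝⁿ algebraically independent over E. As above, Lemma 3 makes x algebraic over E(p) for every program p for x, so K(x) ≥ n. The finitely many numbers in the run of M on x are rational functions of x over E. For y ∈ ℚⁿ close enough to x, the substitution x ↦ y is defined on all of them and preserves their signs. It also fixes the integer output. Lemma 2 gives K(y) = K(x) ≥ n, a contradiction. Finally, for U_z every rational pair has complexity 1, by Theorem 1. ∎

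Question (b) of [6, §6] asks whether incomputability extends to all universal machines. Universal machines in the sense of [5, 6] satisfy the invariance theorem: their output complexities differ by at most an additive constant. So each of these complexities is bounded on rational tuples, and Theorem 4 shows that it is incomputable on ℝⁿ for all large n.

The dimension must be allowed to depend on U. For example, a universal machine may print programs of length 2 verbatim and pad all its other programs to length at least 3. Its output complexity is then constant on ℝ².

### Non-completeness

Let I be the set of real tuples that are algebraically independent over F. Let D = {(x, k) : k ∈ ℕ, K_dec(x) ≤ k}. Let C be the middle-thirds Cantor set, and let H be the halting problem for BSS machines.

**Theorem 5** ([6, §3.2]).

* *(a) D and I are decidable relative to each other.*
* *(b) ℝ ∖ C is semi-decidable.*
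* *(c) C is not semi-decidable relative to I, D or K_dec.*
* *(d) H is not decidable relative to any of these oracles.*

The choice of C is from [6], and the substance is (c). The original proof of (c) uses a computation tree and separate lemmas on transcendental points near C and on algebraic independence. The rational shift replaces all three.

*Proof.* (c) Suppose M semi-decides C with one of these oracles. Let E ⊇ F be a countable field containing the constants of M. As C is uncountable, some t ∈ C is transcendental over E. For rational q, the automorphism t ↦ t+q of E(t) over E preserves the transcendence degree over F of every tuple. By Theorem 1(a), it changes no oracle answer. For small q it also preserves all signs in the run on t, so that run replays as in Lemma 2. Hence t+q ∈ C for all small rational q. Since C is closed, it contains an interval, which is false.

(b) Accept inputs outside [0, 1]. For other inputs, search through the removed open intervals.

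(d) By (b), C is decidable relative to H. Now apply (c).

(a) The transcendence degree of x is the largest length of a subtuple belonging to I. So I decides D, by Theorem 1(a).

Conversely, D computes K_dec, and for |x| ≥ 2 we have x ∈ I exactly when K_dec(x) = |x|. For a single real u, use two fixed constants s, s′ that are algebraically independent over F. They cannot both be algebraic over F(u). Hence u ∈ I exactly when (u, s) ∈ I or (u, s′) ∈ I. ∎
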